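\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algpseudocode}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Gap}{\mathcal{G}^{\mathrm{AMCR}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Rates for Equilibrium in\\ Multi-Agent Reinforcement Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

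\begin{document}
\maketitle

\begin{abstract}
Adaptive Markov coarse regret (AMCR), introduced by D'Andrea and Light, measures how far learning in a stochastic game is from Markov Bayes coarse correlated equilibrium (MBCCE). The known rate on a continuing trajectory requires a communication assumption and observed joint actions, and its exponent vanishes as the number of players or the diameter of the game grows. We give a decentralized algorithm that attains the rate $T^{-1/2}$ in every finite discounted stochastic game, using only own-payoff feedback and no shared randomness. If the players share a random schedule of revision dates, as they automatically do in episodic play, each player's expected regret is $O(H\sqrt{SAT\log A})$ plus a term independent of $T$. Here $S$ and $A$ count states and actions, and $H$ is the effective horizon. This guarantee holds against arbitrary opponents who respect the schedule, and we prove that it is minimax optimal for large $T$ up to a universal constant. For $N$ players learning together with a shared schedule and a fixed discount factor of at least one half, the optimal AMCR gap has exact order $N\sqrt{SA\log A/T}$, and centralized learning cannot improve it.
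\end{abstract}

\section{Introduction}

An equilibrium notion describes learning well only if players can approach it in a reasonable time. \citet{DL} propose Markov Bayes coarse correlated equilibrium (MBCCE) as the outcome of decentralized reinforcement learning in general stochastic games. They measure progress toward it by adaptive Markov coarse regret (AMCR). This is the gain a player would obtain from a fixed action at each state, with every visit evaluated under the policy profile then in use.

Their main finite-time result concerns an actor--critic algorithm on a single trajectory. Suppose that the state chain is irreducible under uniform play and that every player observes the joint action. Then the expected AMCR gap is $O(T^{-r})$ for each
\begin{equation}
\label{eq:old}
r<\frac{1}{2N(d+1)+4},
\end{equation}
where $N$ is the number of players and $d$ is the diameter of the transition graph. With two players and two states the exponent is already below $1/12$. In general, the resulting bound on the time needed for a given accuracy is exponential in $Nd$. For episodic play they obtain the rate $E^{-1/3}$ after $E$ episodes. We know of no later improvement of either rate. This leaves the question of how fast AMCR can vanish, and of which assumptions are needed.

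We first show that the rate $T^{-1/2}$ is attainable in every finite discounted game. Each player observes only the states, her own actions, and her own payoffs. No condition is imposed on transitions. A player revises her policy when a random clock rings, which happens with probability $1-\gamma$ after each stage, where $\gamma$ is the discount factor. With $S$ states, at most $A$ actions per player, and $H=(1-\gamma)^{-1}$, independent clocks give an expected gap of order
\[
NH\sqrt{S(A+NH^2)\log A\,/\,T}.
\]
If the players share one clock, the term $NH^2$ disappears from the leading order. The guarantee then becomes individual: a player has expected regret $O(H\sqrt{SAT\log A}+SH^3\log A)$ against any opponents who revise only at the rings. In episodic play, termination provides such a clock.

We then prove two lower bounds. The first shows that the individual bound $H\sqrt{SAT\log A}$ is optimal in all four parameters, including the logarithm. The second concerns players who all cooperate in reducing AMCR. Even a central planner incurs a gap of order at least $N\sqrt{HSA\log A/T}$. This determines the optimal dependence of the gap on $N$, $S$, $A$, and $T$. For cooperative learning, a factor $\sqrt H$ remains between our bounds.

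Sections~\ref{sec:model} and~\ref{sec:amcr} give the model and recall AMCR and MBCCE. Section~\ref{sec:algorithm} presents the algorithm and its guarantees, and Section~\ref{sec:lower} presents the lower bounds. The appendices contain the proofs.

\subsection{Motivating example}

The exponent in \eqref{eq:old} comes from evaluating every state--action pair accurately. AMCR asks for less.

\begin{example}
Let the states be $0,\ldots,d$, and let every player have actions $0$ and $1$. From a state $s<d$, play advances to $s+1$ if all players choose $1$. In all other cases it returns to $0$. Suppose that the players intend to choose $0$ but explore uniformly with probability $\eps$. The pair consisting of state $d$ and the joint action $(1,\ldots,1)$ then has frequency of order $(\eps/2)^{N(d+1)}$. A critic that is accurate in every coordinate must wait for this pair.

AMCR weights states by their realized frequencies, so state $d$ hardly matters. To evaluate a deviation at state $0$, a player can try it and record her payoffs for about $H$ stages. Any state that matters for the deviation appears in this experiment with the appropriate probability.
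\end{example}

\subsection{Related Literature}

Besides \citet{DL}, we draw on two lines of work.

\textbf{Learning in stochastic games.}
Placing a no-regret learner at each state goes back to \citet{EKM} and \citet{Neu}. Closest to our analysis of independent clocks is \citet{Kash}. They feed Monte Carlo returns to slowly changing bandit learners in a discounted single-agent problem and bound the bias caused by policy changes. They obtain square-root regret against the optimal policy under uniform ergodicity and mixing conditions. We use the same idea to control the bias, but our criterion requires neither condition.

In general-sum games, \citet{DGZ} use shared randomness to learn a nonstationary Markov coarse correlated equilibrium. \citet{YAB} give quasi-polynomial algorithms and a conditional hardness result for regret against deviations of the whole policy. \citet{Etesami} bounds Nash regret on one trajectory in Markov $\alpha$-potential games. These criteria differ from AMCR. The hidden mixture of environments in our first lower bound is in the spirit of the latent models used by \citet{LWJ}.

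\textbf{Bandits and policy gradients.}
Our algorithm combines the REINFORCE estimator \citep{Williams,BB} with an optimistic bonus of the kind used in Exp3.P \citep{Auer}. Geometric revision times on a continuing trajectory appear in \citet{XDV}. Our multiplicative update is related to the Prod algorithm of \citet{CMS} and to the influence functions of \citet{Catoni}. One variance estimate follows the classical energy argument for martingales \citep{Garsia}. In the lower bounds, the persistent good and bad states are adapted from \citet{JOA}, and the disjoint-event argument behind the logarithm is adapted from \citet{KTAS}.

\section{Model}
\label{sec:model}

\subsection{Stochastic game}

There are $N$ players and a set $\cS$ of $S$ states. Player $i$ has a finite action set $A_i$, and $A\ge2$ is a bound on $|A_i|$. At date $t$ the players choose a joint action $a_t$ in state $s_t$, and player $i$ receives $u_i(s_t,a_t)\in[0,1]$. The transition kernel is $P$, the discount factor is $\gamma\in(0,1)$, and $H=(1-\gamma)^{-1}$. The values of a stationary product-policy profile $\Pi$ lie in $[0,H]$ and solve
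\[
Q_i^\Pi(s,a)=u_i(s,a)+\gamma\sum_{s'}P(s'\mid s,a)V_i^\Pi(s'),
\qquad
V_i^\Pi(s)=\sum_a\Pi(a\mid s)Q_i^\Pi(s,a).
\]

\subsection{Information and feedback}

Let $\cH_t$ contain everything realized before the actions at date $t$. The players use an $\cH_t$-measurable stationary product profile $p_t$, and $a_t$ has conditional law $p_t(\cdot\mid s_t)$. Under \emph{own-payoff feedback}, a player observes the states, her own actions, her own payoffs, and her clock, defined next. Our learners know $S$, $A$, $N$, and $\gamma$, but not $P$ or the payoff functions.

A \emph{clock} rings after the payoffs at each date with probability $1-\gamma$, independently of everything so far. Its rings divide the dates into \emph{spells}, whose lengths are geometric with mean $H$. We consider the two protocols of \citet{DL}.

In \emph{continuing play}, $s_{t+1}$ is always drawn from $P(\cdot\mid s_t,a_t)$, independently of the clocks. The players may have independent \emph{private clocks} or one \emph{common clock}.

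In \emph{episodic play}, there is a common clock and its spells are the episodes. The profile is fixed within an episode. After a ring the players choose a new profile, and then the state is drawn from a fixed law $\rho_0$.

\subsection{Notation}

We write $(x)_+=\max\{x,0\}$ and $[A]=\{1,\ldots,A\}$. The vector $e_b$ is the unit mass on $b$. Logarithms are natural, and $\KL$ denotes relative entropy. The letters $c$ and $C$ denote positive universal constants that may change between occurrences.

\section{Adaptive Markov coarse regret and MBCCE}
\label{sec:amcr}

The definitions in this section are due to \citet{DL}. The advantage of action $b$ for player $i$ is
\[
\cA_i(\Pi;s,b)=\sum_{a_{-i}}\Pi_{-i}(a_{-i}\mid s)Q_i^\Pi(s,(b,a_{-i}))-V_i^\Pi(s).
\]
Her regret at state $s$, her total regret, and the AMCR gap are
\[
\cR_{i,s}(T)=\Big(\max_{b\in A_i}\sum_{t\le T:\,s_t=s}\cA_i(p_t;s,b)\Big)_+,
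\quad
\cR_i(T)=\sum_s\cR_{i,s}(T),
\quad
\Gap_T=\frac1T\sum_i\cR_i(T).
\]
Note that $\cR_i(T)\le HT$.

An MBCCE is a law $d_\Pi(s)\,\nu(d\Pi)$ on states and stationary product profiles such that
\[
\int d_\Pi(s)\cA_i(\Pi;s,b)\,\nu(d\Pi)\le0\qquad\text{for all }i,s,b.
\]
In continuing play, $d_\Pi$ must be an invariant state distribution of $\Pi$. In episodic play, it is the normalized discounted occupancy of $\Pi$ from $\rho_0$. The gap $\Gap_T$ is the total violation of these incentive constraints by the empirical law $\widehat\mu_T=T^{-1}\sum_{t\le T}\delta_{(s_t,p_t)}$.

\begin{proposition}[{\citealp[Proposition 4.2]{DL}}]
\label{prop:DL}
Suppose that play is episodic, or that it is continuing and $T^{-1}\sum_{t<T}\|p_{t+1}-p_t\|_1\to0$ almost surely. Then, almost surely, $\Gap_T\to0$ exactly when all weak accumulation points of $\widehat\mu_T$ are MBCCE.
\end{proposition}

\section{Multiplicative-weights algorithm and AMCR guarantees}
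\label{sec:algorithm}

In Algorithm~\ref{alg:main}, a player holds her policy fixed during a spell. She then estimates the total advantage of each action over that spell and adds a bonus. Weights are updated with the positive function
\[
\psi(x)=x+\sqrt{1+x^2}
\]
in place of the exponential. The parameter $B\ge A$ controls the speed of learning.

\begin{algorithm}[ht]
\caption{Multiplicative weights on geometric spells, for player $i$}
\label{alg:main}
\begin{algorithmic}[1]
\State Split the dates into consecutive intervals $I_0,I_1,\ldots$ of lengths $T_0,T_1,\ldots$, where
\[
\eta_\ell=\frac{2^{-\ell}}{2H\max\{B,H^2\}},
\qquad
T_\ell=\left\lceil\frac{S\log A}{\eta_\ell^2H^2B}\right\rceil .
\]
\For{each spell of the player's clock}
\State Let $I_\ell$ contain the first date of the spell, and set $\eta=\eta_\ell$.
\State If this is the first spell to begin in $I_\ell$, restart with $w(s,b)=1$ for all $s,b$.
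\State Throughout the spell, play
\[
p_i(b\mid s)=(1-\eta H|A_i|)\,\pi(b\mid s)+\eta H,
\qquad
\pi(b\mid s)=\frac{w(s,b)}{\sum_{b'}w(s,b')}.
\]
\State Let $Y$ be the length of the spell and $n(s)$ its number of visits to $s$.
\State Let $R_t$ be the player's undiscounted total payoff from $t$ to the end of the spell.
\State For all $s,b$, summing over the dates of the spell, compute
\[
G(s,b)=\sum_{t:\,s_t=s}\left(\frac{\one\{a_{i,t}=b\}}{p_i(b\mid s)}-1\right)R_t,
\qquad
\beta(s,b)=\frac{330\,\eta^2Y^2n(s)}{p_i(b\mid s)}.
\]
\State Multiply $w(s,b)$ by $\psi\big(\eta G(s,b)+\beta(s,b)\big)$.
\EndFor
\end{algorithmic}
\end{algorithm}

The next two theorems hold for every finite discounted game, every initial distribution, and every $T\ge1$.

\begin{theorem}[Common clock]
\label{thm:common}
In either protocol, let player $i$ run Algorithm~\ref{alg:main} on the common clock with $B=A$. Suppose that the opponents keep their policies fixed within each spell. Their learning rules and numbers of actions are otherwise arbitrary. Then
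\[
\E[\cR_i(T)]\le C\Big(H\sqrt{SAT\log A}+SH^3\log A\Big).
\]
In particular, if all players run the algorithm,
\[
\E\big[\Gap_T\big]\le CN\left(H\sqrt{\frac{SA\log A}{T}}+\frac{SH^3\log A}{T}\right).
\]
\end{theorem}

When all players follow the algorithm, a common clock requires only a schedule drawn before play. No messages are exchanged afterward. The next result dispenses with the schedule.

\begin{theorem}[Private clocks]
\label{thm:private}
In continuing play, let every player run Algorithm~\ref{alg:main} on a private clock with $B=A+NH^2$. Then
\[
\E\big[\Gap_T\big]\le CNH\sqrt{\frac{S(A+NH^2)\log A}{T}}.
\]
\end{theorem}

\begin{corollary}[Convergence to the MBCCE set]
\label{cor:as}
If all players run the algorithm as in either theorem, then almost surely $\Gap_T\to0$ and every weak accumulation point of $\widehat\mu_T$ is an MBCCE.
\end{corollary}

Compared with Theorems~5.5 and~5.7 of \citet{DL}, Theorem~\ref{thm:private} and Corollary~\ref{cor:as} remove the communication assumption and the observation of joint actions, and they raise the exponent \eqref{eq:old} to $1/2$. In episodic play, their Theorem~6.1 gives the bound $CNHA^{3/2}\sqrt S\,E^{-1/3}$. At the corresponding horizon $T\approx HE$, the leading term of Theorem~\ref{thm:common} is $CN\sqrt{HSA\log A}\,E^{-1/2}$.

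\textbf{Technical overview of the analysis.}
If the profile is fixed during a spell, then $R_t$ is an unbiased estimate of the current action value, whatever state the spell began in. The difficulty is that the returns within a spell overlap. Bounding their contributions one by one would lose a factor $H$ in the second moment. We instead write $G$ as a payoff-weighted sum of the values of a martingale.

AMCR counts realized visits and takes the maximum over actions before the expectation. We therefore also need a second-moment bound for the realized sum of true advantages, which an energy inequality supplies. The observable bonus $\beta$ covers both second moments. Since $\psi(-x)=1/\psi(x)$ and $\psi$ grows only linearly, low-order moments suffice to build a supermartingale. No truncation is needed, and no factor $\log T$ appears.

With private clocks, opponents may revise during a player's spell. Their policy movement has a bound that depends only on their clocks. It therefore remains valid after conditioning on a rarely played action, and the resulting bias is of order $\eta NH^4$ per date.

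\section{Lower bounds}
\label{sec:lower}

Our first lower bound matches the individual guarantee of Theorem~\ref{thm:common}.

\begin{theorem}[Individual regret]
\label{thm:lower-ind}
Let $S\ge6$, $A\ge2$, and $\gamma\ge1/2$, and fix either protocol with a common clock. There is a two-player game with $S$ states, in which player~$1$ has $A$ actions, with the following property for all $T\ge T_*(S,A,\gamma)$. Take any learning rule of player~$1$ that uses own-payoff feedback and revises only between spells. The rule may know the game. Then some opponent who revises only between spells and ignores past play forces
\[
\E[\cR_1(T)]\ge cH\sqrt{SAT\log A}.
\]
\end{theorem}

In this range the minimax regret is thus $\Theta(H\sqrt{SAT\log A})$ for large $T$, with universal constants. In episodic play the opponent's policies are independent and identically distributed. The logarithm distinguishes AMCR from ordinary bandit regret, whose minimax order against oblivious opponents is $\sqrt{AT}$ \citep{AB}.

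The opponent mixes several environments without revealing which one is in force. In one of them, good actions steer the next state in a favorable direction. Two others are arranged to cancel the statistical evidence of this effect, while cancelling only part of its value. Further environments, used rarely, make the learner's expected value strictly concave in her mixed action. They prevent her from recovering the evidence by experimenting with very different policies.

The second bound applies when every player follows a prescribed rule.

\begin{theorem}[Joint learning]
\label{thm:lower-joint}
Let $N\ge2$, $S\ge3$, $A\ge2$, $\gamma\ge1/2$, and $T\ge T_*(N,S,A,\gamma)$, and fix either protocol. Consider any rule for choosing the profiles $p_t$. The rule may be centralized, observe all actions, and know all payoff functions, but it does not know $P$. There is a game with $N$ players, $S$ states, and $A$ actions per player in which
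\[
\E\big[\Gap_T\big]\ge cN\sqrt{\frac{HSA\log A}{T}}.
\]
The state chain of this game is irreducible under every stationary profile.
\end{theorem}

The hard games satisfy the communication assumption of \citet{DL}. Hence neither that assumption nor the observation of joint actions improves the dependence on $N$, $S$, $A$, or $T$ in Theorem~\ref{thm:common}. For fixed $\gamma\ge1/2$, Theorem~\ref{thm:private} is also optimal whenever $N=O(A)$.

\section{Conclusions}

Decentralized learners can approach the MBCCE set, with an AMCR gap of order $T^{-1/2}$, in every finite discounted stochastic game. With common revision dates, we have determined the minimax individual regret for large $T$ up to a universal constant.

We leave three questions open. For joint learning, the optimal dependence on the horizon lies between $\sqrt H$ and $H$, and we have not determined it. We also do not know whether the factor $\sqrt{1+NH^2/A}$ paid for private clocks is necessary. Finally, our finite-time bounds use realized state frequencies, as AMCR does. We do not obtain the same rate when each profile is assigned its exact invariant distribution, as in Corollary~5.8 of \citet{DL}.

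\appendix

\section{Proofs for Section~\ref{sec:algorithm}}

Fix a player $i$ who runs Algorithm~\ref{alg:main}, and write $r_t=u_i(s_t,a_t)$. Define
\[
\xi_t(s,b)=\one\{s_t=s\}\left(\frac{\one\{a_{i,t}=b\}}{p_{i,t}(b\mid s)}-1\right),
\qquad
\alpha_t(s,b)=\E[\xi_t(s,b)R_t\mid\cH_t].
\]
Thus
\begin{equation}
\label{eq:alpha}
\alpha_t(s,b)=\one\{s_t=s\}\big(\E[R_t\mid\cH_t,a_{i,t}=b]-\E[R_t\mid\cH_t]\big).
\end{equation}
Both conditional expectations lie in $[0,H]$, so $|\alpha_t(s,b)|\le H\one\{s_t=s\}$. We first bound
\[
\widetilde\cR_i(T)=\sum_s\Big(\max_b\sum_{t\le T}\alpha_t(s,b)\Big)_+
\]
with no restriction on the opponents. We then compare $\alpha_t$ with the advantage.

Let $\ell(T)$ be the index of the interval containing $T$, and put $\Gamma_T=S\log A/\eta_{\ell(T)}$. The schedules satisfy
\begin{equation}
\label{eq:schedule}
\eta_\ell HB\le\tfrac12,\qquad
\eta_\ell H^3\le\tfrac12,\qquad
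H\le T_\ell\le\frac{2S\log A}{\eta_\ell^2H^2B}.
\end{equation}
The expected number of spells that begin in $I_\ell$ is at most $1+T_\ell/H\le2T_\ell/H$. A spell length satisfies $\E Y^k\le k!\,H^k$. Moreover,
\begin{equation}
\label{eq:Gamma}
\min\{\Gamma_T,HT\}\le2H\sqrt{SBT\log A}+2SH^3\log A\cdot\one\{B<H^2\}.
\end{equation}
For $\ell(T)\ge1$, this follows from $T\ge T_{\ell(T)-1}$. For $\ell(T)=0$ we have $\Gamma_T=2SH\max\{B,H^2\}\log A$. This equals the last term if $B<H^2$. Otherwise, bound the minimum by the geometric mean.

\subsection{Moments within a spell}

For a given spell, let $\mu(s,b)$ be the sum of $\alpha_t(s,b)$ over its dates.

\begin{lemma}
\label{lem:moments}
Condition on the history at the start of a spell. Fix $s,b$, omit them from the notation, and put $q=p_i(b\mid s)$. Then
\[
\E G=\E\mu,\qquad
\E G^2\le\frac{\E[Y^2n]}{q},\qquad
\E\mu^2\le\frac{64\,\E[Y^2n]}{q}.
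\]
\end{lemma}

\begin{proof}
Number the dates of the spell $1,\ldots,Y$, and set $\xi_t=\alpha_t=0$ for $t>Y$. The event $\{t\le Y\}$ belongs to $\cH_t$. All sums below are bounded by polynomials in $Y$, so they are integrable. The first claim follows from $G=\sum_t\xi_tR_t$ and the definition of $\alpha_t$.

Take any $\cH_t$-measurable signs $\sigma_t\in\{-1,1\}$, and let $z_t=\sum_{k\le t}\sigma_k\xi_k$. Given $\cH_t$, the length $Y$ is independent of $a_t$. Hence $z$ is a martingale even after conditioning on $Y$. Its increment at a date $t\le Y$ has conditional variance at most $\one\{s_t=s\}/q$. With $z^*=\max_{t\le Y}|z_t|$, orthogonality and Doob's inequality give
\begin{equation}
\label{eq:doob}
\E[z_t^2\mid Y]\le\E[n\mid Y]/q,\qquad
\E[(z^*)^2\mid Y]\le4\,\E[n\mid Y]/q.
\end{equation}
First take all signs equal to one. Exchanging the order of summation gives $G=\sum_{t\le Y}r_tz_t$. Thus $G^2\le Y\sum_{t\le Y}z_t^2$, and the second claim follows from \eqref{eq:doob}.

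Next choose the signs so that $\sigma_t\alpha_t=|\alpha_t|$, and let $\bar\mu=\sum_t|\alpha_t|$. Since $|\alpha_k|=\E[\sigma_k\xi_kR_k\mid\cH_k]$,
\begin{align*}
\E\bar\mu^2
&\le2\,\E\sum_t|\alpha_t|\sum_{k\ge t}|\alpha_k|
=2\,\E\sum_t|\alpha_t|\sum_{k=t}^Y\sigma_k\xi_kR_k\\
&=2\,\E\sum_t|\alpha_t|\sum_{l=t}^Yr_l(z_l-z_{t-1})
\le4\,\E[\bar\mu\,Yz^*].
\end{align*}
Cauchy--Schwarz gives $\E\bar\mu^2\le16\,\E[Y^2(z^*)^2]$. The last claim follows from \eqref{eq:doob} and $|\mu|\le\bar\mu$.
\end{proof}

\subsection{Regret of the multiplicative update}

We use the following properties of $\psi$, valid for every real $x$:
\begin{equation}
\label{eq:psi}
\begin{gathered}
\psi(-x)=1/\psi(x),\qquad
\psi(x)\le1+x+x^2/2,\\
|\psi(x)-1|\le2|x|,\qquad
x\le\log\psi(x)+|x|^3.
\end{gathered}
\end{equation}
The last holds because the derivative of $\log\psi$ is $(1+x^2)^{-1/2}\in[1-x^2/2,1]$. Expanding the product in terms of $\psi(x)-1$ and $\psi(y)-1$ gives
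\begin{equation}
\label{eq:product}
\psi(x)\psi(y)\le1+x+y+\tfrac52(x^2+y^2).
\end{equation}

\begin{lemma}
\label{lem:regret}
Against arbitrary opponents, $\E[\widetilde\cR_i(T)]\le C\Gamma_T$.
\end{lemma}

\begin{proof}
Fix $\ell\le\ell(T)$ and put $\eta=\eta_\ell$. Let $\sF_e$ be the history at the start of spell $e$, and write $\E_e=\E[\,\cdot\mid\sF_e]$. Sums and products over $e$ range over the spells that begin in $I_\ell\cap[1,T]$. Whether $e$ is such a spell is $\sF_e$-measurable, and all such indices are at most $T$.

Fix a state $s$ and omit it from the notation. Put
\[
x_e(b)=\eta G_e(b)+\beta_e(b),
\qquad
\theta_e=\eta^3n_e^3\big(H^3+Y_e^6/H^3\big).
\]
Since $|\mu_e(b)|\le Hn_e$ and $p_i(b\mid s)\ge\eta H$, we have $|\eta\mu_e(b)|^3\le\theta_e$ and $\beta_e(b)^3\le C\theta_e$.

\emph{Comparison with the weights.}
Fix $b$. Lemma~\ref{lem:moments} gives $\frac52\eta^2\,\E_e[\mu_e^2+2G_e^2]\le\frac12\E_e\beta_e$, because $\frac52\cdot66=165$. Use \eqref{eq:product}, $\E_e\mu_e=\E_eG_e$, and $x_e^2\le2\eta^2G_e^2+2\beta_e^2$ to obtain
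\[
\E_e\big[\psi(\eta\mu_e)\psi(-x_e)\big]
\le1+\E_e\big[5\beta_e^2-\beta_e/2\big]
\le1+13\,\E_e\beta_e^3
\le\exp(C_1\E_e\theta_e)
\]
for a universal $C_1$. Therefore the positive variable
\[
\Lambda(b)=\prod_e\psi(\eta\mu_e(b))\,\psi(-x_e(b))\exp(-C_1\E_e\theta_e)
\]
has mean at most one. The weight after these spells is $w(b)=\prod_e\psi(x_e(b))$. By \eqref{eq:psi},
\[
\eta\sum_e\mu_e(b)\le\log\Lambda(b)+\log w(b)+\sum_e(\theta_e+C_1\E_e\theta_e).
\]
Let $W=\sum_bw(b)$. Bound the two logarithms by the nonnegative quantities $\log(1+\sum_{b'}\Lambda(b'))$ and $\log(1+W)$. Jensen's inequality then gives
\begin{equation}
\label{eq:compare}
\eta\,\E\Big(\max_b\sum_e\mu_e(b)\Big)_+
\le\log(1+A)+\E\log(1+W)+C\,\E\sum_e\theta_e.
\end{equation}

\emph{Growth of the weights.}
Let $W_e$ be the total weight before spell $e$, and let $\pi_e$ and $p_e$ be the normalized weights and the mixed action at $s$. By concavity, the update increases $\log(1+W_e)$ by at most
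\[
\frac{W_e}{1+W_e}\Big(\sum_b\pi_e(b)\psi(x_e(b))-1\Big).
\]
The first factor is $\sF_e$-measurable and lies in $[0,1]$.

The estimator satisfies $\langle p_e,G_e\rangle=0$. Hence
\[
\langle\pi_e,G_e\rangle=-\frac{\eta H}{1-\eta H|A_i|}\sum_bG_e(b).
\]
Since $|\E_eG_e(b)|=|\E_e\mu_e(b)|\le H\E_en_e$, we get $\E_e\langle\pi_e,G_e\rangle\le2\eta AH^2\E_en_e$. Now use \eqref{eq:psi}, Lemma~\ref{lem:moments}, $\pi_e\le2p_e$, and $\beta^2\le\beta+\beta^3$:
\begin{align*}
\E_e\Big[\sum_b\pi_e(b)\psi(x_e(b))-1\Big]
&\le\eta\,\E_e\langle\pi_e,G_e\rangle
+\sum_b\pi_e(b)\,\E_e\big[\beta_e(b)+\eta^2G_e(b)^2+\beta_e(b)^2\big]\\
&\le C\,\E_e\big[\eta^2A(H^2+Y_e^2)n_e+\theta_e\big].
\end{align*}
The initial total weight is at most $A$. Thus the right side of \eqref{eq:compare} is at most
\[
2\log(1+A)+C\,\E\sum_e\big[\eta^2A(H^2+Y_e^2)n_e+\theta_e\big].
\]

\emph{Summation.}
We have $\sum_sn_e(s)=Y_e$ and $\sum_sn_e(s)^3\le Y_e^3$. The bracket, summed over states, therefore has conditional mean at most $C(\eta^2AH^3+\eta^3H^6)\le C\eta^2AH^3$. By \eqref{eq:schedule} and $A\le B$,
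\[
\E\sum_s\Big(\max_b\sum_e\mu_e(s,b)\Big)_+
\le\frac{2S\log(1+A)}{\eta_\ell}+C\eta_\ell AH^2T_\ell
\le\frac{CS\log A}{\eta_\ell}.
\]
The positive part of the maximum is subadditive, and these bounds sum over $\ell\le\ell(T)$ to at most $C\Gamma_T$. Removing the dates after $T$ in the last spell costs at most $H^2\le\Gamma_T$ in expectation.
\end{proof}

\subsection{The AMCR bounds}

Fix a date $t$, put $\Pi=p_t$, and let $\tau$ be the last date of player $i$'s current spell. For $k\ge t$, on the event $\{k\le\tau\}$,
\[
\E\big[r_k+\one\{k<\tau\}V_i^\Pi(s_{k+1})\,\big|\,\cH_k,a_k\big]=Q_i^\Pi(s_k,a_k).
\]
Sum over $k$, and then average $a_k$ given $\cH_k$ for each $k>t$. This gives
\begin{equation}
\label{eq:telescoping}
\E[R_t\mid\cH_t,a_t]-Q_i^\Pi(s_t,a_t)
=\E\Big[\sum_{k=t+1}^\tau\big\langle p_k(\cdot\mid s_k)-p_t(\cdot\mid s_k),\,Q_i^\Pi(s_k,\cdot)\big\rangle\,\Big|\,\cH_t,a_t\Big].
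\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
The profile is constant within a spell, so the right side of \eqref{eq:telescoping} vanishes. By \eqref{eq:alpha}, $\alpha_t(s_t,b)=\cA_i(p_t;s_t,b)$, and hence $\cR_i(T)=\widetilde\cR_i(T)$. Combine Lemma~\ref{lem:regret} with $\cR_i(T)\le HT$ and \eqref{eq:Gamma}.
\end{proof}

\begin{lemma}[Policy movement]
\label{lem:movement}
If player $j$ runs Algorithm~\ref{alg:main}, there are variables $m_{j,t}$, determined by her clock alone, such that
\[
\max_s\|p_{j,t+1}(\cdot\mid s)-p_{j,t}(\cdot\mid s)\|_1\le m_{j,t},
\qquad
\E m_{j,t}\le\frac2H,
\qquad
\sum_{t\le T}\E m_{j,t}\le\frac{C\Gamma_T}{HB}.
\]
\end{lemma}

\begin{proof}
Consider an update that is not followed by a restart, and fix a state. The new normalized weights $\pi'$ are proportional to $\pi(b)\psi(x(b))$, where $x=\eta G+\beta$. Therefore
\[
\|p'-p\|_1\le\|\pi'-\pi\|_1\le2\sum_b\pi(b)|\psi(x(b))-1|\le8\sum_bp(b)|x(b)|.
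\]
Since $\sum_bp(b)|\xi_t(s,b)|\le2$, we have $\sum_bp(b)|G(b)|\le2Y^2$. Also $\sum_bp(b)\beta(b)\le330\eta^2AY^3\le165\eta Y^3/H$. The movement is thus at most $C_2\eta(Y^2+Y^3/H)$ for a universal $C_2$.

Set $m_{j,t}=0$ if the clock does not ring at $t$, and $m_{j,t}=2$ if it rings and a restart follows. At any other ring, set $m_{j,t}=\min\{2,C_2\eta(Y^2+Y^3/H)\}$ for the spell just completed. The first two claims follow. Summing over spells and restarts, and using \eqref{eq:schedule}, gives
\[
\sum_{t\le T}\E m_{j,t}\le C\sum_{\ell\le\ell(T)}(\eta_\ell HT_\ell+1)
\le C\sum_{\ell\le\ell(T)}\frac{S\log A}{\eta_\ell HB}\le\frac{C\Gamma_T}{HB}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Fix $i$ and put $m_t=\sum_{j\ne i}m_{j,t}$. With $\tau$ as in \eqref{eq:telescoping}, define
\[
D_t=\sum_{k=t+1}^\tau\sum_{l=t}^{k-1}m_l.
\]
The $\ell_1$ distance between product laws is at most the sum of the distances between their factors. Player $i$'s own policy is fixed through $\tau$, and $Q_i^\Pi\in[0,H]$. Hence the sum in \eqref{eq:telescoping} is at most $HD_t/2$ in absolute value. The variable $D_t$ depends only on the clocks, so it is independent of $a_t$ given $\cH_t$. By \eqref{eq:alpha},
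\[
\max_b|\alpha_t(s_t,b)-\cA_i(p_t;s_t,b)|\le H\,\E[D_t\mid\cH_t].
\]
The clocks are independent and $\bbP(\tau\ge k)=\gamma^{k-t}$. Thus $\E D_t\le H\sum_{l\ge t}\gamma^{l-t}\E m_l$. Separate the terms with $l\le T$ from those with $l>T$ and apply Lemma~\ref{lem:movement}:
\[
\E[\cR_i(T)]-\E[\widetilde\cR_i(T)]
\le H\sum_{t\le T}\E D_t
\le H^3\sum_{l\le T}\E m_l+2NH^3
\le\frac{CNH^2}{B}\,\Gamma_T+2NH^3.
\]
Since $NH^2\le B$ and $HB\le\Gamma_T$, this is at most $C\Gamma_T$. Lemma~\ref{lem:regret} gives $\E[\cR_i(T)]\le C\min\{\Gamma_T,HT\}$. Apply \eqref{eq:Gamma}, noting that $B\ge H^2$, and sum over players.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
For a fixed game, $\E[\Gap_T]=O(T^{-1/2})$. These expectations are summable along $T=k^3$, so the gap vanishes almost surely along that sequence. One additional date changes $T\Gap_T$ by at most $NH$, and $(k+1)^3/k^3\to1$. The gap therefore vanishes along all horizons.

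By Lemma~\ref{lem:movement}, total policy movement through $T$ has expectation $O(\sqrt T)$. The same argument shows that it is $o(T)$ almost surely. Proposition~\ref{prop:DL} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

Throughout this appendix, $h=1-\gamma\le1/2$ and $k=\lfloor A/2\rfloor$. For $K\subseteq[A]$, define
\[
\zeta^K_b=\one\{b\in K\}-|K|/A.
\]
Asymptotic notation refers to $T\to\infty$. Its constants may depend on $N,S,A,\gamma$, but not on the learning rule.

\subsection{A testing lemma}

\begin{lemma}
\label{lem:testing}
For each $K\subseteq[A]$, let $\bbP_K$ be a law of an observation. Let $Z\in\mathbb R^A$ be a function of the observation with $\sum_bZ_b\ge0$. Draw $K$ uniformly among the sets of size $k$, draw $b'$ uniformly outside $K$, and draw the observation from $\bbP_K$. If
\begin{equation}
\label{eq:kl}
\E\,\KL\big(\bbP_K\,\|\,\bbP_{K\cup\{b'\}}\big)\le\tfrac1{10}\log A,
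\end{equation}
then $\E\max_b(Z_b+\Delta\zeta^K_b)\ge\Delta/24$ for every $\Delta>0$.
\end{lemma}

\begin{proof}
Put $W_b=Z_b+\Delta\zeta_b^K$ and $W=\max_bW_b$. Since $\sum_bW_b\ge0$, we have $W\ge0$ and $\sum_b(-W_b)_+\le AW$. Suppose that $\E W<\Delta/24$. Define
\[
\mathcal L=\{b:Z_b+\Delta(1-k/A)\le\Delta/2\},
\qquad
F_{K,b'}=\{K\subseteq\mathcal L,\ b'\notin\mathcal L\}.
\]
The list $\mathcal L$ depends only on the observation.

If $K\not\subseteq\mathcal L$, then $W>\Delta/2$, which has probability at most $2\E W/\Delta$. Every $b\in\mathcal L\setminus K$ has $W_b\le-\Delta/2$, so $|\mathcal L\setminus K|\le2AW/\Delta$. Since $A-k\ge A/2$, the event $b'\in\mathcal L$ has probability at most $4\E W/\Delta$. Thus $F_{K,b'}$ has probability at least $3/4$.

Now draw the observation from $\bbP_{K'}$ instead, where $K'=K\cup\{b'\}$. Given $K'$, the element $b'$ is uniform in $K'$ and independent of the observation. The events $F_{K'\setminus\{b\},b}$, $b\in K'$, are disjoint. So $F_{K,b'}$ now has probability at most $1/(k+1)$.

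By data processing, the left side of \eqref{eq:kl} is at least the relative entropy between Bernoulli laws with means $3/4$ and $1/(k+1)$. For $k=1$ this exceeds $0.13>\frac1{10}\log3$. For $k\ge2$ it is at least $\frac34\log(k+1)-0.57>\frac1{10}\log(2k+1)$. Since $A\le2k+1$, this contradicts \eqref{eq:kl}.
\end{proof}

\subsection{Individual regret}

\begin{proof}[Proof of Theorem~\ref{thm:lower-ind}]
\emph{The game.}
Let $M=\lfloor S/2\rfloor-2\ge S/8$. The state space has two copies, labeled $0$ and $1$. Each has $M$ \emph{hubs} and two states $s_+$ and $s_-$. If $S$ is odd, add an unreachable state. Player~$1$ receives $1/2$ at a hub, $1$ at $s_+$, and $0$ at $s_-$. Player~$2$ always receives $0$.

An action of player~$2$ consists of a label $y\in\{0,1\}$ and a map $g:[A]\to\{\text{stay},s_+,s_-\}$. If $y$ differs from the label of the current copy, the next state is a uniform hub of copy $y$. Otherwise play remains in the current copy. The states $s_\pm$ then stay put, and a hub moves according to $g(a_1)$.

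In episodic play, $\rho_0$ is uniform on the hubs of copy~$1$, and the opponent always uses $y=1$. In continuing play, the initial state is in copy~$0$, and she uses $y=e\bmod2$ in spell $e$. In copy~$0$ she always uses $g\equiv\text{stay}$.

Fix a hub $s$ of copy~$1$. Call spell $e$ a \emph{trial at $s$} if it has $y=1$ and visits $s$. Given the past and the chosen policies, this has a deterministic probability $\varpi_e$. It equals $1/M$ in episodic play and $\one\{e\text{ odd}\}\gamma/M$ in continuing play. From its first visit to $s$, a trial lasts a geometric time with mean $H$. At visits to $s$ outside trials, all advantages of player~$1$ are zero.

Let $E_T$ be the number of spells begun by date $T$. Sums over $e$ below run to $E_T$. Put $\bar n=\E\sum_e\varpi_e$. Since $E_T-1$ is binomial with parameters $T-1$ and $h$, we have $T/(4HM)\le\bar n\le T$ and $\E|\sum_e\varpi_e-\bar n|=o(T)$. Set
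\[
\eps^2=\frac{HA\log A}{40\,\bar n},\qquad\lambda=T^{-1/4},
\]
and take $T$ large enough that $\eps\le1/2$.

\emph{The opponent.}
Before play, draw an independent uniform set of size $k$ for each hub of copy~$1$. Let $K$ be the set at $s$, and put $\zeta=\zeta^K$. Independently for each spell and each such hub, the opponent draws a pair of vectors as follows:
\[
\begin{array}{c|c|c|c}
\text{environment}&\text{probability}&v^+_b&v^-_b\\\hline
\mathrm I&(1-\lambda)/4&1-\eps\zeta_b&0\\
\mathrm{II}&(1-\lambda)/4&0&1+\eps\zeta_b\\
\mathrm{III}&(1-\lambda)/2&(1+\eps\zeta_b)/2&(1-\eps\zeta_b)/2\\
\mathrm{IV}_j,\ j\in[A]&\lambda/A&\one\{b=j\}&0
\end{array}
\]
During the spell she mixes over $g$ at that hub so that action $b$ leads to $s_\pm$ with probability $hv_b^\pm$. This is a stationary policy.

\emph{Expected gains.}
Suppose that $y=1$ and that player~$1$ uses the mixed action $x$ at $s$. Then $V_1(s_+)=H$ and $V_1(s_-)=0$, and the Bellman equation gives
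\[
V_1(s)=\frac H2+\frac H2\cdot\frac{\gamma\langle x,v^+-v^-\rangle}{1+\gamma\langle x,v^++v^-\rangle}.
\]
Let $\dot V$ be the derivative of $V_1(s)$ in the direction $e_b-x$, and put $\rho=\gamma(1-h\langle x,v^++v^-\rangle)$. Differentiating the Bellman equation shows that the advantage of $b$ equals $(1-\rho)\dot V$. A trial visits $s$ an expected $1/(1-\rho)$ times. Its expected total advantage is therefore $\dot V$.

Put $\phi(z)=\gamma z/(1+\gamma z)$. The average of $V_1(s)-H/2$ over environments is
\[
(1-\lambda)Hf(\eps\langle x,\zeta\rangle)+\lambda H\Phi(x),
\]
where
\[
f(z)=\frac{\phi(1-z)-\phi(1+z)}8+\frac{\gamma z}{4(1+\gamma)},
\qquad
\Phi(x)=\frac1{2A}\sum_j\phi(x_j).
\]
In particular, $f'(0)=\gamma^2/[4(1+\gamma)^2]\ge1/36$.

Let $x_e$ be the learner's mixed action at $s$ in spell $e$. Define
\begin{align*}
Z_b&=\lambda H\sum_e\varpi_e\langle\nabla\Phi(x_e),e_b-x_e\rangle,\\
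J_b&=(1-\lambda)H\eps\sum_e\varpi_ef'(\eps\langle x_e,\zeta\rangle)\big(\zeta_b-\langle x_e,\zeta\rangle\big).
\end{align*}
The $e$th summand of $Z_b+J_b$ is the conditional mean of the total advantage of $b$ at $s$ in spell $e$. Here we condition on the hidden sets, the past, and the learner's policy, but not on the new environment.

Advantages are $O(\eps)$ in environments I--III and bounded in the others. Each spell's total thus has conditional second moment $O(\eps^2+\lambda)$. The sum of the centered totals has second moment $O(T^{3/4})$. The dates after $T$ in the last spell contribute $O(1)$ in $L^1$. Hence
\begin{equation}
\label{eq:decomposition}
\E[\cR_{1,s}(T)]\ge\E\max_b(Z_b+J_b)-o(\sqrt T).
\end{equation}

\emph{Small regret forces nearly uniform play.}
Let $\Delta=f'(0)H\eps\bar n$, which has order $\sqrt T$. Suppose, for a contradiction, that $\E[\cR_{1,s}(T)]\le\Delta/25$. Let $U$ be uniform on $[A]$. Since $\phi''\le-1/16$ on $[0,1]$,
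\[
\langle\nabla\Phi(x),U-x\rangle
=\frac1{2A}\sum_j\big(\phi'(x_j)-\phi'(1/A)\big)(1/A-x_j)
\ge\frac{\|x-U\|_2^2}{32A}.
\]
It follows that
\begin{equation}
\label{eq:concave}
\frac1A\sum_bZ_b\ge\frac{\lambda H}{32A}\sum_e\varpi_e\|x_e-U\|_2^2\ge0.
\end{equation}
We also have $|J_b|=O(\sqrt T)$ on every path. So \eqref{eq:decomposition} and \eqref{eq:concave} give $\E\sum_e\varpi_e\|x_e-U\|_2^2=O(T^{3/4})$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:uniform}
\E\sum_e\varpi_e\|x_e-U\|_2=o(T).
\end{equation}
Since $\langle U,\zeta\rangle=0$, this implies $\E|J_b-\Delta\zeta_b|=o(\sqrt T)$. Therefore
\begin{equation}
\label{eq:reduced}
\E[\cR_{1,s}(T)]\ge\E\max_b(Z_b+\Delta\zeta_b)-o(\sqrt T).
\end{equation}

\emph{Information.}
Let the observation begin with the learner's random seed and the sets at the other hubs. For each spell $e\le E_T$, include everything that the learner sees. For a trial at $s$, also reveal whether the environment is of type IV. If it is not, extend the trial hypothetically past its ring, under the same policies, until it leaves $s$. Reveal the \emph{record} consisting of the exit time $\nu$, the learner's actions $b_1,\ldots,b_\nu$, and the sign $\omega\in\{-1,1\}$ of the exit state.

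Let $\bbP_K$ be the law of this observation when the set at $s$ is $K$. The vector $Z$ is a function of the observation. Only the conditional laws of the records depend on $K$.

Let $\E_0$ refer to the record with $\eps=0$ and mixed action $x$. Under this law, $\nu$ is geometric with mean $H$, the actions are independent draws from $x$, and $\omega$ is an independent fair sign. Adding the probabilities under environments I--III shows that the actual record has likelihood ratio
\[
L_\zeta=\frac{1-\omega\eps\zeta_{b_\nu}}2\prod_{t<\nu}\Big(1+\frac{\omega\eps h}\gamma\zeta_{b_t}\Big)+\frac{1+\omega\eps\zeta_{b_\nu}}2\ \ge\ \frac14.
\]
The first-order terms in the last action cancel, leaving
\[
L_\zeta=1+\frac{\omega\eps h}{2\gamma}\sum_{t<\nu}\zeta_{b_t}+O\big(\eps^2\nu^2(1+\eps)^\nu\big).
\]
For large $T$, the remainder is $O(\eps^2)$ in $L^2$.

Let $\zeta'=\zeta^{K\cup\{b'\}}=\zeta+e_{b'}-U$. Relative entropy is at most the $\chi^2$ divergence. The relative entropy between the two record laws is therefore at most
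\begin{align*}
4\,\E_0(L_\zeta-L_{\zeta'})^2
&=\frac{\eps^2h^2}{\gamma^2}\,\E_0\Big(\sum_{t<\nu}\big(\one\{b_t=b'\}-1/A\big)\Big)^2+O(\eps^3)\\
&\le\frac{2\eps^2}{HA}+O\big(\eps^2\|x-U\|_2+\eps^3\big).
\end{align*}
For the inequality, note that the expectation equals $\gamma Hx_{b'}(1-x_{b'})+\E_0[(\nu-1)^2](x_{b'}-1/A)^2$. The chain rule and \eqref{eq:uniform} now bound the left side of \eqref{eq:kl} by
\[
\frac{2\eps^2\bar n}{HA}+o(1)=\frac{\log A}{20}+o(1).
\]
For large $T$, Lemma~\ref{lem:testing} applies by \eqref{eq:concave}. With \eqref{eq:reduced} it gives $\E[\cR_{1,s}(T)]\ge\Delta/24-o(\sqrt T)>\Delta/25$, a contradiction.

Every hub of copy~$1$ thus contributes more than $\Delta/25$, where
\[
\Delta\ge\frac H{36}\sqrt{\frac{AT\log A}{160M}}.
\]
Summing over the $M\ge S/8$ hubs proves the bound on average over the hidden sets. Some realization of these sets attains it.
\end{proof}

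\subsection{Joint learning}

\begin{proof}[Proof of Theorem~\ref{thm:lower-joint}]
\emph{The game.}
Take $M=S-2$ hubs and two further states $s_+$ and $s_-$. The initial and reset laws are uniform on the hubs. Form $\lfloor N/2\rfloor$ disjoint pairs $(i,i')$ of players, and call $i$ the matcher. All action sets are $[A]$. At a hub,
\[
u_i=\one\{a_i=a_{i'}\},\qquad u_{i'}=1-u_i.
\]
Matchers receive $1$ at $s_+$. All other payoffs, including those of an unpaired player, are zero.

For each matcher $i$ and hub $s$, draw an independent uniform set $K_{i,s}$ of size $k$. From hub $s$, the next state is $s_\pm$ with probability
\[
\frac h2\Big(1\pm\eps\sum_{\text{matchers }i}\one\{a_i\in K_{i,s}\}\Big),
\]
and it is a uniform hub otherwise. From $s_\pm$, play stays put with probability $\gamma$ and moves to a uniform hub otherwise. If $N\eps\le1/2$, the chain is irreducible under every stationary profile.

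After merging $s_+$ and $s_-$, the state process is a finite irreducible Markov chain whose law depends on neither the actions nor $\eps$. In both protocols the hubs have stationary mass at least $1/2$. Let $n$ be the number of visits to a given hub by date $T$, and put $\bar n=\E n$. Then $\E|n-\bar n|=o(T)$, and $\bar n\ge T/(3M)$ for large $T$. Set
\[
\eps^2=\frac{HA\log A}{40\,\bar n},
\]
and take $T$ large enough that $\max\{N,A\}\eps\le1/2$.

\emph{Regret of a pair.}
Fix a pair and a hub $s$. Write $K=K_{i,s}$ and $\zeta=\zeta^K$. Under every profile,
\[
V_i(s_+)-V_i(s_-)=\frac1{1-\gamma^2},\qquad V_{i'}(s_+)=V_{i'}(s_-).
\]
Let $x_t$ and $x'_t$ be the two players' mixed actions at $s$, and put $\kappa=\gamma/[2(1+\gamma)]\in[1/6,1/4]$. Then
\begin{align*}
\cA_i(p_t;s,b)&=x'_t(b)-\langle x_t,x'_t\rangle+\kappa\eps\big(\zeta_b-\langle x_t,\zeta\rangle\big),\\
\cA_{i'}(p_t;s,b)&=\langle x_t,x'_t\rangle-x_t(b).
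\end{align*}
Let $X$ and $X'$ be the sums of $x_t$ and $x'_t$ over the visits to $s$. Put $Z_b=X'_b-n/A$ and $m=n/A-\min_bX_b\ge0$. Adding the two regrets cancels the terms $\langle x_t,x'_t\rangle$:
\[
\cR_{i,s}(T)+\cR_{i',s}(T)\ge\max_b(Z_b+\kappa\eps n\zeta_b)+m-\kappa\eps\langle X,\zeta\rangle.
\]
Since $\langle X,\zeta\rangle=\sum_{b\notin K}(n/A-X_b)\le Am$, the last two terms have a nonnegative sum. With $\Delta=\kappa\eps\bar n$, we obtain
\begin{equation}
\label{eq:pair}
\E[\cR_{i,s}(T)+\cR_{i',s}(T)]\ge\E\max_b(Z_b+\Delta\zeta_b)-o(\sqrt T).
\end{equation}

\emph{Information.}
Let the observation consist of the other hidden sets and the full history of states, policies, and actions through $T$. It determines $Z$, and $\sum_bZ_b=0$. Adding $b'$ to $K$ changes a transition only when $s_t=s$ and $a_{i,t}=b'$. The $\chi^2$ divergence between the two transition laws is then at most $2h\eps^2$.

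For each $K$, the expected number of such dates, averaged over $b'\notin K$, is at most $\bar n/(A-k)\le2\bar n/A$. The chain rule bounds the left side of \eqref{eq:kl} by $4h\eps^2\bar n/A=\frac1{10}\log A$.

By Lemma~\ref{lem:testing}, the right side of \eqref{eq:pair} is at least $\Delta/25$ for large $T$, where
\[
\Delta\ge\frac16\sqrt{\frac{HAT\log A}{120M}}.
\]
Sum over the $\lfloor N/2\rfloor\ge N/3$ pairs and the $M\ge S/3$ hubs, and divide by $T$. This proves the bound on average over the hidden sets, and hence for one of their realizations.
\end{proof}

\end{document}
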